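\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textheight=630pt,textwidth=468pt,centering]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\im}{\mathrm i}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator*{\argmin}{argmin}

\begin{document}

\title{Toeplitz covariance estimation in relative error}
\author{Claude}
\date{Autonomous unpublished manuscript}
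\maketitle

\begin{abstract}
A $p\times p$ Toeplitz covariance matrix $\Sigma$ can be estimated up to an error $\eps\norm\Sigma$ from a number of samples that is polylogarithmic in $p$. Whitening, prediction and beamforming call for more, namely an estimate between $(1-\eps)\Sigma$ and $(1+\eps)\Sigma$. We study how many Gaussian samples this takes when only a bound $\kappa$ on the condition number of $\Sigma$ is assumed. For any fixed $\delta>0$ the answer is of order $\eps^{-2}\kappa\log p$ if $\kappa\le p^{1-\delta}$ and of order $\eps^{-2}p$ if $\kappa\ge\delta p$. In between, our bounds differ by at most a factor $\log p/\log\log p$. Averaging over diagonals needs $\kappa^2$ samples; the linear dependence on $\kappa$ is attained by reweighted least squares. The picture changes if only a leading block of size $(1-\delta)p\ge p/2$ is wanted. The sample complexity is then of order $\eps^{-2}\min\{p,\log p+\log\kappa/\log\log\kappa\}$, and tapered spatial smoothing achieves the gain. The upper bounds extend to distributions with the convex concentration property. The main tool is a deterministic inequality that controls the norm of a whitened Toeplitz matrix by polynomially many linear functionals.
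\end{abstract}

\section{Introduction}

\subsection{Covariance estimation in relative error}

Let $X_1,\dots,X_n$ be independent copies of a mean-zero random vector $X\in\RR^p$, $p\ge2$, with covariance matrix $\Sigma\neq0$. An estimate of $\Sigma$ is often only an intermediate step, and what is used afterwards is its inverse or its inverse square root. This is the case in linear prediction, whitening and adaptive beamforming. The natural way to measure an error $H$ is then
\[
\norm H_\Sigma=\norm{\Sigma^{-1/2}H\Sigma^{-1/2}},
\]
where $\norm\cdot$ is the spectral norm. Indeed, $\norm{\Sigma'-\Sigma}_\Sigma\le\eps<1$ means that $(1-\eps)\Sigma\preceq\Sigma'\preceq(1+\eps)\Sigma$, and such a bound passes to the inverses.

For Gaussian data the sample covariance matrix $\hat\Sigma_n=\frac1n\sum_iX_iX_i^T$ satisfies
\begin{equation}\label{eq:unstructured}
\norm{\hat\Sigma_n-\Sigma}_\Sigma\le\eps\quad\text{with probability at least $9/10$ if}\quad n\ge C\eps^{-2}p,
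\end{equation}
see e.g.\ \cite{KL}. Here and below $C,c$ denote positive absolute constants. The bound \eqref{eq:unstructured} does not involve the condition number $\kappa(\Sigma)=\norm\Sigma\norm{\Sigma^{-1}}$. Its counterpart in array processing is the rule of Reed, Mallett and Brennan \cite{RMB} that about $2p$ snapshots are needed. We ask by how much this sample size can be reduced when $X$ is stationary.

\subsection{Averaging estimators of Toeplitz covariance matrices}

From now on $\Sigma=(\sigma_{|s-t|})_{s,t=0}^{p-1}$ belongs to the space $\cT$ of real symmetric Toeplitz matrices. Our upper bounds hold under the assumption
\begin{equation}\label{eq:model}
X=\Sigma^{1/2}\xi,\qquad \EE\xi=0,\qquad \EE\xi\xi^T=\Id,
\end{equation}
where $\xi$ has the convex concentration property with constant $K\ge1$ (Definition~\ref{def:ccp}). Gaussian vectors satisfy it with $K=\sqrt2$.

The standard estimator $\tilde\Sigma_n=(\tilde\sigma_{|s-t|})$ replaces each diagonal of $\hat\Sigma_n$ by its mean. Cai, Ren and Zhou \cite{CRZ} proved that its tapered version is minimax optimal for smooth spectral densities, and Kabanava and Rauhut \cite{KR} treated arbitrary Toeplitz masks. For the mask with all entries equal to one, their result reads as follows; see also \cite{ELMM}.

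\begin{theorem}[\cite{KR}]\label{th:KR}
Under \eqref{eq:model},
\[
\EE\norm{\tilde\Sigma_n-\Sigma}\le CK^2\norm\Sigma\Big(\frac{\log p}{\sqrt n}+\frac{\log^2p}{n}\Big).
\]
\end{theorem}

To get relative error $\eps$ from this bound, one needs $n$ of order $\eps^{-2}\kappa^2\log^2p$, where $\kappa=\kappa(\Sigma)$. The factor $\kappa^2$ is a property of the estimator. Let $\sigma_0=1$ and $\sigma_{p-1}=\frac{\kappa-1}{\kappa+1}$, and let all other $\sigma_r$ vanish. For $g=(e_0-e_{p-1})/\sqrt2$ we have $g^T\Sigma g=2/(\kappa+1)$ and $g^T\tilde\Sigma_ng=\tilde\sigma_0-\tilde\sigma_{p-1}$. For Gaussian data, $\tilde\sigma_{p-1}$ has variance at least $1/n$ and $\tilde\sigma_0$ has variance at most $2(p+2)/(p^2n)$. Hence $\EE\norm{\tilde\Sigma_n-\Sigma}_\Sigma^2\ge c\kappa^2/n$ for $p\ge8$.

The closest earlier work on relative error is by Tian and Yao \cite{TY}. They show that $\norm{\tilde\Sigma_n-\Sigma}_\Sigma$ is at most of order $(\log^3p/n)^{1/2}$ for a fixed long-memory spectral density that is bounded below and has one regularly varying pole. The constants depend on the density. Inverses of Toeplitz covariance matrices are estimated in \cite{CRZ,KK} for smooth densities between two fixed positive constants. Likelihood and weighted least squares methods are efficient for fixed $p$ and $n\to\infty$ \cite{Anderson,LSL}, and the likelihood has been studied for $n$ larger than a multiple of $p$ \cite{ZUR}. To our knowledge, the optimal dependence on the condition number was not known, and no uniform bound was available that improves on both $\kappa^2$ and $p$.

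\subsection{Our contribution}

For a positive definite $W\in\cT$ define the weighted projection
\[
T_W(S)=\argmin_{H\in\cT}\norm{W^{-1/2}(S-H)W^{-1/2}}_F .
\]
This is a least squares problem with $p$ unknowns. It does not change when $W$ is rescaled, and $T_{\Id}(\hat\Sigma_n)=\tilde\Sigma_n$. Given $t>0$, form disjoint batches of observations of sizes
\[
n_j=\big\lceil C_1K^44^j(\log p+t+J-j+1)\big\rceil,\qquad j=0,\dots,J,
\]
where $C_1$ is a large absolute constant and $J$ is the largest integer for which $\sum_jn_j\le n$. With $S_j$ the sample covariance matrix of batch $j$, set
\begin{equation}\label{eq:estimator}
W_0=\Id,\qquad \Sigma^{(j)}=T_{W_j}(S_j),\qquad W_{j+1}=\Sigma^{(j)}+4^{-j}\norm{\Sigma^{(0)}}\Id,\qquad \Sigma^\star=W_{J+1}.
\end{equation}
If some $W_j$ fails to be positive definite, we put $\Sigma^\star=\Id$. This is the scoring iteration of Anderson \cite{Anderson} with sample splitting and a decreasing diagonal load. Improving a preconditioner in stages is also a known device in private covariance estimation \cite{KLSU}. Our main result is the following bound, in which $|v|$ is the Euclidean norm and $\Sigma$ may be singular.

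\begin{theorem}\label{th:main}
Assume \eqref{eq:model} and let $n\ge CK^4(\log p+t)$. With probability at least $1-e^{-t}$, the positive definite Toeplitz matrix $\Sigma^\star$ satisfies
\[
\Big|\sqrt{v^T\Sigma^\star v}-\sqrt{v^T\Sigma v}\Big|\le CK^2\sqrt{\frac{\norm\Sigma(\log p+t)}{n}}\;|v|\qquad\text{for all }v\in\RR^p.
\]
\end{theorem}

By the min-max principle, the square roots of the eigenvalues obey the same bound. Eigenvalues are thus resolved down to the level $\norm\Sigma\log(p)/n$, whereas Theorem~\ref{th:KR} reaches $\norm\Sigma\log(p)/\sqrt n$. Dividing by $\sqrt{v^T\Sigma v}$ gives a bound on the relative error.

\begin{corollary}\label{cor:relative}
If $0<\eps<1$ and $n\ge CK^4\eps^{-2}\kappa(\Sigma)(\log p+t)$, then $\norm{\Sigma^\star-\Sigma}_\Sigma\le\eps$ with probability at least $1-e^{-t}$.
\end{corollary}

The estimator does not need to know $\kappa(\Sigma)$. To state its optimality, write $\Sigma_{[m]}$ for the leading $m\times m$ block of $\Sigma$. Let $N(p,m,\kappa,\eps)$ be the least $n$ for which some estimator $\Sigma'$, based on $n$ samples from $\mathcal N(0,\Sigma)$, satisfies
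\[
\PP\big(\norm{\Sigma'-\Sigma_{[m]}}_{\Sigma_{[m]}}\le\eps\big)\ge9/10
\]
for every positive definite $\Sigma\in\cT$ with $\kappa(\Sigma)\le\kappa$. In all statements about $N$ we assume $\kappa\ge2$, $p\ge p_0$ and $0<\eps\le\eps_0$, with absolute constants $p_0,\eps_0$.

\begin{theorem}\label{th:minimax}
We have
\[
c\,\eps^{-2}\kappa\log(1+p/\kappa)\le N(p,p,\kappa,\eps)\le C\eps^{-2}\min\{\kappa\log p,\,p\}.
\]
\end{theorem}

For fixed $\delta>0$, both sides are of order $\eps^{-2}\kappa\log p$ if $\kappa\le p^{1-\delta}$, and of order $\eps^{-2}p$ if $\kappa\ge\delta p$. In particular, once $\kappa\ge p$, knowing that $\Sigma$ is Toeplitz saves only a constant factor over \eqref{eq:unstructured} in the worst case. In the remaining range the two sides differ by a factor of at most $C\log p/\log\log p$, and we have not closed this gap.

The proofs in \cite{CRZ,KR,TY} bound the error by a supremum involving spectral densities. We replace this step by the following deterministic statement. Let $\cL_W=\{W^{-1/2}HW^{-1/2}:H\in\cT\}$, equipped with the Frobenius inner product.

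\begin{theorem}\label{th:testing}
Let $W\in\cT$ be positive definite with $\kappa(W)\le2p$. There is a set $\cB\subset\cL_W$ of at most $p^C$ matrices of Frobenius norm one such that
\[
\norm A\le C\sqrt{\kappa(W)}\,\max_{B\in\cB}|\ip{A,B}|\qquad\text{for all }A\in\cL_W .
\]
\end{theorem}

The elements of $\cL_W$ are, up to unitary equivalence, truncated Toeplitz operators in the sense of Sarason \cite{Sarason}. Theorem~\ref{th:testing} is in the spirit of the reproducing kernel thesis for such operators \cite{BCFMT}, although we use no result from that theory.

\begin{remark}\label{rem:heavy}
In \cite[Remark 1]{KR} it is asked whether fourth moments suffice for Toeplitz covariance estimation. Suppose that the convex concentration property is replaced by the condition $\operatorname{Var}(\xi^TB\xi)\le K^4\norm B_F^2$ for all symmetric $B$, which covers independent coordinates with bounded fourth moments. Then Theorem~\ref{th:main} holds for a median-of-means version of \eqref{eq:estimator}. We explain this after its proof.
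\end{remark}

\subsection{Estimating a leading block}

The lower bound in Theorem~\ref{th:minimax} comes from the longest lags, which occur only a few times in each observation. This suggests estimating $\Sigma_{[m]}$ for $m$ somewhat smaller than $p$. Let $p/2\le m\le p$, let $d=p-m+1$ be the number of windows of length $m$, and put $b=\lceil d/2\rceil$. Define
\[
(\bar\Sigma_n)_{st}=\sum_{h=0}^{2b-2}w_h(\hat\Sigma_n)_{s+h,t+h},\qquad 0\le s,t<m,
\]
where the weights $w_h$ are proportional to $\min\{h+1,2b-1-h\}^2$ and sum to one. This is a tapered form of spatial smoothing \cite{SWK}; see \cite{PLV} for a large-array analysis of that method. The matrix $\bar\Sigma_n$ is unbiased and positive semidefinite, but in general not Toeplitz.

\begin{theorem}\label{th:smoothing}
Assume \eqref{eq:model}, let $\kappa(\Sigma)\le\kappa$ and $t>0$, and put
\[
R=\frac pd+\log p+t+\frac{\log\kappa}{\log(2+\frac dp\log\kappa)} .
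\]
With probability at least $1-e^{-t}$,
\[
\norm{\bar\Sigma_n-\Sigma_{[m]}}_{\Sigma_{[m]}}\le C_K\big(\sqrt{R/n}+R/n\big),
\]
where $C_K$ depends only on $K$.
\end{theorem}

The next theorem contains all our lower bounds. Its case $d=1$, together with \eqref{eq:unstructured} and Corollary~\ref{cor:relative}, gives Theorem~\ref{th:minimax}.

\begin{theorem}\label{th:lower}
For $p/2\le m\le p$ and $d=p-m+1$,
\[
N(p,m,\kappa,\eps)\ge\frac c{\eps^2}\bigg(\log p+\kappa\log\Big(1+\frac p{d\kappa}\Big)+\min\Big\{p,\frac{\log\kappa}{\log(2+\log\kappa)}\Big\}\bigg).
\]
\end{theorem}

Combining the last two theorems with \eqref{eq:unstructured}, we obtain the exact order for every $\kappa$.

\begin{corollary}
If $p/2\le m\le(1-\delta)p$, then, up to constants depending only on $\delta$,
\[
N(p,m,\kappa,\eps)\asymp\eps^{-2}\min\Big\{p,\ \log p+\frac{\log\kappa}{\log(2+\log\kappa)}\Big\}.
\]
\end{corollary}

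For example, if $\kappa=p$, then the whole matrix requires order $\eps^{-2}p$ samples, while its leading block of size $0.99p$ requires order $\eps^{-2}\log p$. For this $\kappa$, Theorems~\ref{th:smoothing} and~\ref{th:lower} also describe the transition: the order is $\eps^{-2}(p/d+\log p)$ for all $d\le p/2$.

\section{Preliminaries}

\subsection{The convex concentration property}

\begin{definition}\label{def:ccp}
A random vector $\xi\in\RR^p$ has the convex concentration property with constant $K$ if $\phi(\xi)$ is integrable and $\PP(|\phi(\xi)-\EE\phi(\xi)|\ge t)\le2e^{-t^2/K^2}$ for all convex $1$-Lipschitz functions $\phi$ and all $t>0$.
\end{definition}

Let $\xi_1,\dots,\xi_n$ be independent copies of the vector $\xi$ in \eqref{eq:model}, and let $\Xi=\frac1n\sum_i\xi_i\xi_i^T-\Id$. We use two known bounds. First, by Adamczak's Hanson--Wright inequality \cite{Adamczak}, the variable $\xi^TB\xi-\tr B$ is subexponential with norm at most $CK^2\norm B_F$. Bernstein's inequality then gives
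\begin{equation}\label{eq:HW}
\PP\Big(|\ip{\Xi,B}|>CK^2\norm B_F\big(\sqrt{t/n}+t/n\big)\Big)\le2e^{-t}.
\end{equation}
Second, let $G$ be a matrix with $p$ rows such that $\norm G\le1$ and $\norm G_F^2\le r$. As $\xi$ is subgaussian, the covariance bound of Koltchinskii and Lounici \cite[Theorem 9]{KL} gives, for $t\ge1$,
\begin{equation}\label{eq:KL}
\PP\Big(\norm{G^*\Xi G}>C_K\big(\sqrt{(r+t)/n}+(r+t)/n\big)\Big)\le e^{-t}.
\end{equation}
For complex $G$ this follows from the real case, applied to the matrix $[\re G,\operatorname{Im}G]$.

\subsection{Toeplitz matrices and polynomials}\label{sec:poly}

Fix $W\in\cT$ with $\Id\preceq W\preceq\kappa\Id$. We identify $u\in\CC^p$ with the polynomial $\sum_tu_tz^t$ on the unit circle, and write $V$ for the space of these polynomials. Normalized arc length is denoted by $dz$ or $d\zeta$, and its $L^2$ norm by $\norm\cdot_2$. Every positive semidefinite Toeplitz matrix is the moment matrix of a positive measure on the circle \cite{GS}. Applying this to $W-\Id$, we find a measure $\mu\ge dz$ with $\ip{u,v}_\mu=v^*Wu$ for $u,v\in V$. Multiplication by $z$ is unitary on $L^2(\mu)$, and hence
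\begin{equation}\label{eq:compare}
\norm f_2\le\norm f_\mu\le\sqrt\kappa\,\norm f_2
\end{equation}
if the frequencies of $f$ lie in a set of $p$ consecutive integers. The first inequality holds for all continuous $f$. Orthogonal complements, differences $U\ominus U'$ and projections $P_E$ refer to $L^2(\mu)$. Functions are identified with multiplication operators, and $\norm\cdot_F$ also denotes the Hilbert--Schmidt norm.

A symmetric matrix $H$ defines a self-adjoint operator $A$ on $L^2(\mu)$ that vanishes on $V^\perp$ and satisfies $\ip{Au,v}_\mu=v^*Hu$ on $V$. The isometry $u\mapsto W^{1/2}u$ identifies $A$ with $W^{-1/2}HW^{-1/2}$. If $A\in\cL_W$, then
\begin{equation}\label{eq:shift}
\ip{Az^hu,z^hv}_\mu=\ip{Au,v}_\mu\qquad\text{whenever }u,v,z^hu,z^hv\in V.
\end{equation}

To localize near a point $\zeta$ of the circle, we use
\[
q(z)=q_{d,\zeta}(z)=\frac1d\sum_{h=0}^{d-1}(z\bar\zeta)^h,\qquad |q|\le1 .
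\]
The function $d|q_{d,1}|^2$ is the Fej\'er kernel, so that $d\int|q_{d,\zeta}(z)|^2d\zeta=1$ for every $z$. We have $q^2=\sum_{h=0}^{2d-2}c_h(z\bar\zeta)^h$ with $c_h=d^{-2}\min\{h+1,2d-1-h\}$. Since $\sum_hc_h=1$, the number $\gamma_d=\sum_hc_h^2$ is at least $1/(2d)$. For any bounded operator $A$,
\begin{equation}\label{eq:localize}
\int\ip{Aq^2f,q^2g}_\mu\,d\zeta=\sum_{h=0}^{2d-2}c_h^2\ip{Az^hf,z^hg}_\mu ,
\end{equation}
and the same holds with $\bar q$ and $z^{-h}$. Finally, let $\Omega$ be the set of $8p$-th roots of unity. By Bernstein's derivative inequality, a trigonometric polynomial $f$ of degree at most $p$ satisfies
\begin{equation}\label{eq:grid}
\sup|f|\le2\max_\Omega|f|.
\end{equation}

For a subspace $E$ with orthonormal basis $(\varphi_i)$, put $\nu_E=\sum_i|\varphi_i|^2\mu$. Then $\norm{qP_E}_F^2=\int|q|^2d\nu_E$ measures how many dimensions of $E$ are located within distance $1/d$ of $\zeta$. The following lemma shows that this number depends only logarithmically on $\kappa$.

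\begin{lemma}\label{lem:density}
Let each of $U'\subset U$ be spanned by consecutive powers of $z$, where $\dim U\le2p$ and $U'=\{0\}$ is allowed. Let $E=U\ominus U'$ and $1\le d\le p$. Then
\[
\norm{q_{d,\zeta}P_E}_F^2\le C\big(d^{-1}\dim E+\log2\kappa\big).
\]
If $U'=\{0\}$, the left side is at most $C(Ld^{-1}\dim E+\log2\kappa)/\log L$ for every $L\ge2$.
\end{lemma}

\begin{proof}
Rotating $\mu$ preserves \eqref{eq:compare}, so we may take $\zeta=1$. Put
\[
s=e^{-1/d},\qquad\alpha=\frac{(1-s)^2}s\ge\frac1{d^2},\qquad y=\frac\alpha{\alpha+|1-z|^2},\qquad h=1+(L-1)y .
\]
As $\alpha+|1-z|^2=|1-sz|^2/s$, we have $\int y\,dz=(1-s)/(1+s)\le1/d$, and $h=|a/(1-sz)|^2$ for a polynomial $a$ of degree one. Moreover $|q|^2\le\min\{1,4\alpha/|1-z|^2\}\le5y$. It therefore suffices to bound $\int y\,d\nu_E$.

Let $D_N(\rho)$ be the Gram determinant of $1,\dots,z^{N-1}$ in $L^2(\rho)$, with $D_0=1$, and set $\Delta_N(\rho)=\log(D_N(h\rho)/D_N(\rho))$. We claim that
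\begin{equation}\label{eq:det}
|\Delta_N(\mu)-\Delta_N(dz)|\le\log(C\kappa)\qquad\text{for }N\le2p.
\end{equation}
Consider the space $S=\{f/(1-sz):\deg f\le N\}$ of dimension $N+1$. From index $N$ on, the Taylor coefficients of an element of $S$ form a geometric sequence with ratio $s$, and $s^p\le1/e$. Splitting the series into blocks of length $p$ and applying \eqref{eq:compare} to each block, we get $\norm f_2\le\norm f_\mu\le C\sqrt\kappa\norm f_2$ on $S$.

Fix a basis of $S$ and an inner product on $S$. The Gram determinant of independent vectors $x_1,\dots,x_N\in S$ equals that of the basis times $\norm\phi^2$, where $\phi$ is the functional $x\mapsto\det(x_1,\dots,x_N,x)$. To see this, adjoin a unit vector orthogonal to all $x_i$. Now $D_N(h\rho)$ and $D_N(\rho)$ are the Gram determinants of the families $(z^ta/(1-sz))_{t<N}$ and $(z^t)_{t<N}$ in $S$. Their quotient is thus $\norm{\phi_1}^2/\norm{\phi_2}^2$, where the functionals $\phi_1,\phi_2$ do not depend on $\rho$. Passing from $dz$ to $\mu$ multiplies each squared dual norm by a factor in $[1/(C\kappa),1]$. This proves \eqref{eq:det}.

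Define a positive operator $Q$ on $E$ by $\ip{Qu,u}_\mu=\min_{g\in U'}\int|u-g|^2h\,d\mu$. With $N=\dim U$ and $N'=\dim U'$, the Schur complement formula gives $\log\det Q=\Delta_N(\mu)-\Delta_{N'}(\mu)$. The same construction for $dz$ gives a matrix whose diagonal entries in the monomial basis are at most $\int h\,dz\le1+L/d$. Hadamard's inequality and \eqref{eq:det} yield
\[
\log\det Q\le Ld^{-1}\dim E+2\log(C\kappa).
\]
For $u,v\in E$ and $g\in U'$ we have $|\ip{u,v}_\mu|^2=|\ip{u-g,v}_\mu|^2\le\int|u-g|^2h\,d\mu\int|v|^2h^{-1}d\mu$. Taking $u=Q^{-1}v$ and minimizing over $g$ shows that $Q^{-1}\preceq P_Eh^{-1}P_E$ on $E$. For $L=2$ it follows that
\[
\log\det Q\ge\tr(\Id_E-Q^{-1})\ge\int(1-h^{-1})\,d\nu_E\ge\frac12\int y\,d\nu_E,
\]
which proves the first bound. If $U'=\{0\}$, then $Q=P_EhP_E$. Jensen's inequality in an eigenbasis of $Q$ and the concavity of the logarithm give $\log\det Q\ge\int\log h\,d\nu_E\ge\log L\int y\,d\nu_E$. This proves the second bound.
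\end{proof}

\subsection{Testing quadratic forms}

For a nonnegative quadratic form $Q$ on the Euclidean space $\cL_W$, let $\norm Q$ be its largest eigenvalue and $\tr Q$ its trace.

\begin{lemma}\label{lem:net}
There is a set $\cB_Q\subset\cL_W$ of at most $5p^3$ unit vectors such that
\[
Q(A)\le4\Big(\norm Q+\frac{\tr Q}{\log p}\Big)\max_{B\in\cB_Q}\ip{A,B}^2\qquad\text{for all }A\in\cL_W.
\]
If $Q(A)=\norm{R^*AS}_F^2$ for operators $R,S$, then $\tr Q\le\norm R_F^2\norm S_F^2$.
\end{lemma}

\begin{proof}
Order the $p$ eigenvectors of $Q$ by decreasing eigenvalue and split them into consecutive groups of size $g=\lceil\log p\rceil$, the last possibly smaller. The top eigenvalue of a group is at most the mean eigenvalue of the previous group. Hence the top eigenvalues sum to at most $\norm Q+\tr Q/g$. In the unit sphere of the span of each group choose a $1/2$-net with at most $5^g$ points, and let $\cB_Q$ be the union of the nets. The projection of $A$ onto each span has length at most $2\max_B|\ip{A,B}|$, and the first claim follows.

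An orthonormal basis $(A_i)$ of $\cL_W$ is also orthonormal among complex Hilbert--Schmidt operators. Bessel's inequality gives $\sum_i|\ip{A_if,g}_\mu|^2\le\norm f_\mu^2\norm g_\mu^2$. Summing over the columns $f$ of $S$ and $g$ of $R$ gives the second claim.
\end{proof}

\section{Proof of main results}

\begin{proof}[Proof of Theorem \ref{th:testing}]
Rescale so that $\Id\preceq W\preceq\kappa\Id$ with $\kappa=\kappa(W)$, and use the notation of Section~\ref{sec:poly}. We will introduce at most $Cp\log^2p$ quadratic forms on $\cL_W$, depending only on $W$. Let $\cB$ be the union of the sets that Lemma~\ref{lem:net} assigns to them. Fix $A\in\cL_W$ with $\max_{B\in\cB}|\ip{A,B}|\le1$ and $u\in V$ with $\norm u_\mu=1$. We must show that $|\ip{Au,u}_\mu|\le C\sqrt\kappa$.

To use \eqref{eq:shift}, we have to cut off the coefficients of a polynomial near the boundary, which may increase its norm by $\sqrt\kappa$. The decomposition below ensures that only one of the two arguments of $\ip{A\,\cdot,\cdot}_\mu$ is ever cut.

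\smallskip\noindent\emph{Step 1: decomposition.}
For $a\in\mathbb Z$ let $V_a=\operatorname{span}\{z^t:a\le t\le p-1-a\}$, so that $V_0=V$. Then
\begin{equation}\label{eq:inclusions}
z^hV_a\subset V_{a-|h|}\qquad\text{and hence}\qquad z^hV_a^\perp\subset V_{a+|h|}^\perp .
\end{equation}
Put $d_k=2^k$, $E_0=V\ominus V_8$, and $E_k=V_{4d_k}\ominus V_{8d_k}$ for $k\ge1$. These spaces form an orthogonal decomposition of $V$. Write $u_k=P_{E_k}u$, and let $u_{<k}$ and $u_{>k}$ be the corresponding partial sums. Sums over $k$ will run over those $k\ge1$ for which $E_k\ne\{0\}$. They satisfy $8d_k<p$, so there are at most $\log_2p$ of them. With $f_k=u_k+2u_{<k}$,
\[
\ip{Au,u}_\mu=\ip{Au_0,u_0}_\mu+\re\sum_k\ip{Af_k,u_k}_\mu .
\]
Our first form is $\norm{P_{E_0}AP_{E_0}}_F^2$. Since $\dim E_0\le16$, Lemma~\ref{lem:net} gives $|\ip{Au_0,u_0}_\mu|\le C$.

Let $\Pi_k$ keep the top $2d_k$ of the $p$ coefficients of an element of $V$, and let $\Pi_k=0$ for $k\le0$. Put $y_k=\Pi_ku$. As $f_k-2u\in V_{4d_k}$, we have $\Pi_kf_k=2y_k$. For $0\le h\le2d_k$, the functions $z^h(f_k-2y_k)$, $z^{-h}y_k$ and $z^{\pm h}u_k$ therefore lie in $V$. Writing $q=q_{d_k,\zeta}$, we obtain from \eqref{eq:shift} and \eqref{eq:localize} that
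\begin{equation}\label{eq:three}
\gamma_{d_k}\ip{Af_k,u_k}_\mu=\int\Big(\ip{Aq^2f_k,q^2u_k}_\mu-2\ip{Aq^2y_k,q^2u_k}_\mu+2\ip{A\bar q^2y_k,\bar q^2u_k}_\mu\Big)d\zeta .
\end{equation}
By \eqref{eq:inclusions},
\[
qf_k\in F_k:=V_{-d_k}\ominus V_{9d_k},\qquad qu_k,\ \bar qu_k\in G_k:=V_{3d_k}\ominus V_{9d_k}.
\]
Both spaces have dimension at most $20d_k$, and Lemma~\ref{lem:density} applies to them. The frequencies of $qy_k$ and $\bar qy_k$ lie in $[p-3d_k,p+d_k)$. Let $\iota_k$ be the inclusion into $L^2(\mu)$ of the polynomials with these frequencies, normed by $\norm\cdot_2$. Define
\begin{align*}
Y_k(\zeta)&=\norm{P_{G_k}\bar qAqP_{F_k}}_F^2,\\
Z_k(\zeta)&=\norm{P_{G_k}\bar qAq\iota_k}_F^2+\norm{P_{G_k}qA\bar q\iota_k}_F^2 .
\end{align*}
These are quadratic forms in $A$. The integrand in \eqref{eq:three} has modulus at most
\[
\big(Y_k^{1/2}\norm{qf_k}_\mu+4Z_k^{1/2}\norm{qy_k}_2\big)\norm{qu_k}_\mu .
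\]
We have $\gamma_{d_k}^{-1}\le2d_k$ and $\sum_kd_k\int\norm{qu_k}_\mu^2d\zeta\le1$. The Cauchy--Schwarz inequality therefore gives $\sum_k|\ip{Af_k,u_k}_\mu|\le C(\sqrt{\mathcal S_1}+\sqrt{\mathcal S_2})$, where
\[
\mathcal S_1=\sum_kd_k\int Y_k\norm{qf_k}_\mu^2\,d\zeta,\qquad
\mathcal S_2=\sum_kd_k\int Z_k\norm{qy_k}_2^2\,d\zeta .
\]
It remains to bound both sums by $C\kappa$. Let $\Phi_k=d_k|q_{d_k,1}|^2$.

\smallskip\noindent\emph{Step 2: the sum $\mathcal S_1$.}
By \eqref{eq:inclusions}, $qu_{<k}\in V_{5d_k}^\perp$ is orthogonal to $qu_{>k}\in V_{7d_k}$. Thus $\norm{qu_{<k}}_\mu\le\norm{q(u-u_k)}_\mu$, and $\norm{qf_k}_\mu\le2\norm{qu}_\mu+3\norm{qu_k}_\mu$. By Fubini's theorem,
\[
\mathcal S_1\le C\sum_k\int(\Phi_k*Y_k)(|u|^2+|u_k|^2)\,d\mu\le C\sup_zQ_z(A),\qquad Q_z:=\sum_k(\Phi_k*Y_k)(z).
\]
We add the forms $Q_z$, $z\in\Omega$, to our list. Since
\[
qG_k\subset V_{2d_k}\ominus V_{10d_k}\subset E_{k-1}\oplus E_k\oplus E_{k+1},
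\]
we have $Y_k(\zeta)\le\sum_{|j-k|\le1}\norm{P_{E_j}A}_F^2$, and so $\norm{Q_z}\le3$. By Lemmas~\ref{lem:density} and~\ref{lem:net}, each $Y_k(\zeta)$ has trace at most $C\log^2(2\kappa)$, so that $\tr Q_z\le C\log^2(2\kappa)\log p$. Now Lemma~\ref{lem:net} and \eqref{eq:grid} give $\mathcal S_1\le C\log^2(2\kappa)\le C\kappa$.

\smallskip\noindent\emph{Step 3: the sum $\mathcal S_2$.}
For $1\le j\le k$ put $Q_{j,k,z}=(\Phi_j*\Phi_k*Z_k)(z)$. These forms, with $z\in\Omega$, complete our list. By \eqref{eq:compare}, $\norm{\iota_k}^2\le\kappa$. Hence $Z_k(\zeta)\le2\kappa\norm{qA}_F^2$ and $\int Z_k\,d\zeta\le2\kappa\norm A_F^2/d_k$. As $\Phi_j\le d_j$, we get
\[
\norm{Q_{j,k,z}}\le2\kappa\,2^{j-k}.
\]
Next, $\norm{q\iota_k}_F^2=4d_k\norm q_\mu^2\le4\kappa$. So the trace of $Z_k(\zeta)$ is at most $8\kappa\norm{qP_{G_k}}_F^2=8\kappa d_k^{-1}(\Phi_k*\nu_{G_k})(\zeta)$. Convolution with $\Phi_k$ does not increase a supremum, and Lemma~\ref{lem:density} with $d=d_j$ gives
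\[
\tr Q_{j,k,z}\le\frac{8\kappa}{d_k}\sup(\Phi_j*\nu_{G_k})=8\kappa\,2^{j-k}\sup_\zeta\norm{q_{d_j,\zeta}P_{G_k}}_F^2\le C\kappa\big(1+2^{j-k}\log2\kappa\big).
\]
Since $\kappa\le2p$, Lemma~\ref{lem:net} and \eqref{eq:grid} yield
\begin{equation}\label{eq:Qjk}
\sup_zQ_{j,k,z}(A)\le C\kappa\big(2^{j-k}+1/\log p\big).
\end{equation}

For $y$ in the range of $\Pi_j$ and any function $w\ge0$, we have
\begin{equation}\label{eq:sieve}
\int w|y|^2dz\le C\norm y_2^2\,\sup(\Phi_j*w).
\end{equation}
This is Gallagher's argument for the large sieve \cite{Gallagher}. Cut the circle into $2d_j$ equal arcs $I$. On each of them $\int_Iw\,dz\le Cd_j^{-1}\sup(\Phi_j*w)$, because $\Phi_j(e^{\im\theta})\ge cd_j$ for $|\theta|\le\pi/(2d_j)$. After division by a power of $z$, the polynomial $y$ has degree less than $2d_j$. Therefore $\sum_I\sup_I|y|^2\le C(d_j\norm y_2^2+\norm y_2\norm{y'}_2)\le Cd_j\norm y_2^2$, which proves \eqref{eq:sieve}.

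Define seminorms by $[y]_k^2=\int(\Phi_k*Z_k)|y|^2dz$, so that $\mathcal S_2=\sum_k[y_k]_k^2$. By \eqref{eq:Qjk} and \eqref{eq:sieve},
\[
[y]_k^2\le C\kappa\big(2^{j-k}+1/\log p\big)\norm y_2^2\qquad\text{for $y$ in the range of $\Pi_j$, $j\le k$}.
\]
Let $s\ge0$ be the least integer with $2^s\ge\log p$, and write
\[
y_k=\Pi_{k-s}u+\sum_{i=0}^{s-1}(\Pi_{k-i}-\Pi_{k-i-1})u .
\]
For fixed $i$, the terms $(\Pi_{k-i}-\Pi_{k-i-1})u$ have disjoint frequencies as $k$ varies. Minkowski's inequality and $\norm u_2\le1$ give
\[
\sqrt{\mathcal S_2}\le C\sqrt\kappa\,\bigg(\Big(\sum_k\frac1{\log p}\Big)^{1/2}+\sum_{i=0}^{s-1}2^{-i/2}\bigg)\le C\sqrt\kappa .\qedhere
\]
\end{proof}

We next analyze a single weighted projection.

\begin{lemma}\label{lem:step}
Assume \eqref{eq:model}. Let $W\in\cT$ be a fixed positive definite matrix with $\Sigma\preceq W$, and let $n\ge\log p+t$. With probability at least $1-e^{-t}$, for all $v\in\RR^p$,
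\[
\big|v^T(T_W(\hat\Sigma_n)-\Sigma)v\big|\le CK^2\sqrt{\frac{\log p+t}n}\;\norm W^{1/2}\,|v|\,|W^{1/2}v| .
\]
\end{lemma}

\begin{proof}
We may assume $\norm W=1$. For integers $i$ with $1\le2^i\le p$, let $\cB_i$ be the set given by Theorem~\ref{th:testing} for $W+2^{-i}\Id$, whose condition number is at most $2^i+1\le2p$. The symmetric matrices $R_i=W^{1/2}(W+2^{-i}\Id)^{-1/2}$ have norm at most one. Let $\cB'$ consist of an orthonormal basis of $\cL_W$ and the orthogonal projections onto $\cL_W$ of all $R_iBR_i$ with $B\in\cB_i$. It has at most $p^C$ elements, each of Frobenius norm at most one.

For $H\in\cT$ put $A=W^{-1/2}HW^{-1/2}$ and $\tau(H)=\max_{B\in\cB'}|\ip{A,B}|$. We claim that
\begin{equation}\label{eq:tau}
|v^THv|\le C\tau(H)\sqrt x\qquad\text{if }|v|=1\text{ and }x=v^TWv .
\end{equation}
If $x\ge1/p$, choose $i$ with $x\le2^{-i}<2x$. Theorem~\ref{th:testing} gives $\norm{R_iAR_i}\le C2^{i/2}\tau(H)$, whence $|v^THv|\le C2^{i/2}\tau(H)(x+2^{-i})\le C\tau(H)\sqrt x$. If $x<1/p$, then $|v^THv|\le\norm A_Fx\le\sqrt p\,\tau(H)x\le\tau(H)\sqrt x$. This proves \eqref{eq:tau}.

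Now let $H=T_W(\hat\Sigma_n)-\Sigma$ and $G=W^{-1/2}\Sigma^{1/2}$, so that $\norm G\le1$. Then $A$ is the orthogonal projection of $G\Xi G^T$ onto $\cL_W$. For $B\in\cB'$ it follows that $\ip{A,B}=\ip{\Xi,G^TBG}$, with $\norm{G^TBG}_F\le1$. By \eqref{eq:HW} and a union bound, $\tau(H)\le CK^2\sqrt{(\log p+t)/n}$ with probability at least $1-e^{-t}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Assume $\norm\Sigma=1$, and for a unit vector $v$ write $x=|\Sigma^{1/2}v|$. We apply Lemma~\ref{lem:step} to batch $j$, conditionally on the earlier batches and with $t+J-j+1$ in place of $t$. The failure probabilities sum to at most $e^{-t}$. If $C_1$ is large enough, the factor in front of $\norm W^{1/2}$ in the lemma is at most $2^{-j}/50$. We show by induction that, outside the failure events,
\begin{equation}\label{eq:induction}
|v^T(\Sigma^{(j)}-\Sigma)v|\le\tfrac14\,2^{-j}(x+2^{-j})\qquad\text{for all unit vectors }v.
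\end{equation}
For $j=0$, the lemma with $W=\Id$ gives $\norm{\Sigma^{(0)}-\Sigma}\le1/50$. This implies \eqref{eq:induction} and $3/4\le\norm{\Sigma^{(0)}}\le5/4$.

Suppose that \eqref{eq:induction} holds for $j$. Its right side is at most $(x^2+3\cdot4^{-j})/8$, so
\[
\tfrac78x^2+\tfrac384^{-j}\le v^TW_{j+1}v\le\tfrac98x^2+\tfrac{13}84^{-j}.
\]
Thus $W=2W_{j+1}$ is positive definite and $\Sigma\preceq W\preceq4(\Sigma+4^{-j}\Id)$. If $j<J$, the lemma gives
\[
|v^T(\Sigma^{(j+1)}-\Sigma)v|\le\frac{2^{-j-1}}{50}\,\sqrt8\cdot2(x+2^{-j})\le\tfrac14\,2^{-j-1}(x+2^{-j-1}),
\]
which completes the induction.

Put $\eta=2^{-J}$ and $y=\sqrt{v^T\Sigma^\star v}$. By \eqref{eq:induction}, $|y^2-x^2|\le\eta x/4+3\eta^2/2$. If we had $|y-x|>2\eta$, then $|y^2-x^2|>2\eta\max\{x,2\eta\}\ge\eta x+2\eta^2$, a contradiction. So $|y-x|\le2\eta$. Finally, $\sum_jn_j\le CK^44^J(\log p+t)$ for any value of $J$, so the maximality of $J$ gives $\eta\le CK^2\sqrt{(\log p+t)/n}$.
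\end{proof}

To justify Remark~\ref{rem:heavy}, let $\Sigma\preceq W$ and take the set $\cB'$ that belongs to $W/\norm W$. For $B\in\cB'$, the variable $X^TW^{-1/2}BW^{-1/2}X$ has mean $\ip{W^{-1/2}\Sigma W^{-1/2},B}$ and variance at most $K^4$. The median of means over $C(\log p+t)$ groups \cite{LM} estimates all these means within $CK^2\sqrt{(\log p+t)/n}$, with probability at least $1-e^{-t}$. Replace $T_W(\hat\Sigma_n)$ by a Toeplitz matrix that minimizes the largest discrepancy from these estimates. This rule is invariant under rescaling of $W$, and by the triangle inequality its error $H$ satisfies $\tau(H)\le2CK^2\sqrt{(\log p+t)/n}$. The rest of the proof is unchanged.

\begin{proof}[Proof of Theorem \ref{th:smoothing}]
Rescale so that $\Id\preceq\Sigma\preceq\kappa\Id$ and use Section~\ref{sec:poly} with $W=\Sigma$. The operator associated with $\hat\Sigma_n-\Sigma$ is $\Xi$. Let $q=q_{b,\zeta}$ and $U=\operatorname{span}\{1,\dots,z^{p-b}\}$. Multiplication by $q$ is an operator $G_\zeta:U\to V$ of norm at most one. If $u$ has degree less than $m$, then $qu\in U$, because $m+2b-2\le p$. Since $w_h=c_h^2/\gamma_b$, identity \eqref{eq:localize} gives
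\[
|u^*(\bar\Sigma_n-\Sigma_{[m]})u|=\frac1{\gamma_b}\Big|\int\ip{G_\zeta^*\Xi G_\zeta\,qu,qu}_\mu\,d\zeta\Big|\le2\sup_\zeta\norm{G_\zeta^*\Xi G_\zeta}\,\norm u_\mu^2 .
\]
By \eqref{eq:grid}, applied to $\zeta\mapsto\ip{\Xi G_\zeta f,G_\zeta f}_\mu$, the supremum is at most twice the maximum over $\Omega$. The second part of Lemma~\ref{lem:density} with $L=2+\frac dp\log\kappa$ gives $\norm{G_\zeta}_F^2\le CR$. The theorem now follows from \eqref{eq:KL}, with $t+\log(8p)$ in place of $t$, and a union bound.
\end{proof}

The lower bounds rest on the following form of Assouad's lemma; see \cite[Chapter 2]{Tsybakov} for the method.

\begin{lemma}\label{lem:assouad}
Let $\Sigma_0\in\cT$ be positive definite with $\kappa(\Sigma_0)\le\kappa/2$. Let $H_1,\dots,H_k\in\cT$, $H(a)=\sum_ia_iH_i$ and $\beta\in(0,\infty)^k$. Suppose that, with a small absolute constant $c_0$,
\begin{enumerate}
\item[(a)] $\beta_i\norm{\Sigma_0^{-1/2}H_i\Sigma_0^{-1/2}}_F\le c_0/\sqrt n$ for all $i$;
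\item[(b)] $\norm{H(a)}_{\Sigma_0}\le1/3$ for at least $99\%$ of the points $a\in\prod_i\{\pm\beta_i\}$;
\item[(c)] there is a linear map $\Lambda$ with $\Lambda(H(a)_{[m]})=a$ and $|\Lambda(E)|\le D\norm E_{(\Sigma_0)_{[m]}}$ for all symmetric $m\times m$ matrices $E$.
\end{enumerate}
If $N(p,m,\kappa,\eps)\le n$, then $\eps\ge|\beta|/(5D)$.
\end{lemma}

\begin{proof}
Call the points in (b) good. For good $a$, the matrix $\Sigma_0+H(a)$ lies between $\frac23\Sigma_0$ and $\frac43\Sigma_0$, so its condition number is at most $\kappa$. Let $\Sigma'$ be an estimator as in the definition of $N$, and put $\hat a=\Lambda(\Sigma'-(\Sigma_0)_{[m]})$. Let $e$ be the sum of $\beta_i^2$ over those $i$ for which $\hat a_i$ does not have the sign of $a_i$. Then $e\le\min\{|\hat a-a|^2,|\beta|^2\}$. If $\eps<|\beta|/(5D)$ and $a$ is good, then $e\le(4D\eps/3)^2\le|\beta|^2/10$ with probability at least $9/10$. Hence $\EE_ae\le0.2|\beta|^2$.

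On the other hand, by (a), the laws of the sample under two good points that differ only in coordinate $i$ have Kullback--Leibler divergence at most $Cc_0^2$. Their total variation distance is therefore at most $0.1$, and the two probabilities of a wrong $i$-th sign sum to at least $0.9$. For each $i$, at least $98\%$ of all points belong to such a pair. So the average of $\EE_ae$ over the good points exceeds $0.4|\beta|^2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:lower}]
Write $N=N(p,m,\kappa,\eps)$. It suffices to prove the bound for each of the three terms separately.

\smallskip\noindent\emph{The first term.}
For $1\le j<m/2$, let $\Sigma_j=\Id+\frac{20\eps}p\big(\cos\frac{2\pi j(s-t)}m\big)_{s,t}$. The perturbation is positive semidefinite with Frobenius norm at most $20\eps\le1$. Thus $\kappa(\Sigma_j)\le2$, and the divergence of $\mathcal N(0,\Sigma_j)$ from $\mathcal N(0,\Id)$ is at most $100\eps^2$. The leading blocks of the perturbations are $10\eps m/p$ times mutually orthogonal projections, so they are at least $5\eps$ apart in spectral norm. A successful estimate has spectral error at most $2\eps$ and identifies $j$. Fano's inequality \cite{Tsybakov} gives $N\eps^2\ge c\log p$.

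\smallskip\noindent\emph{The second term.}
Let $\rho=\kappa\log(1+p/(d\kappa))$, and note that $\rho\le p/d$. By the first part we may assume $\rho\ge\log p$ and $p\ge100d$. Put $\ell=m-d=p-2d+1$. Let $\Sigma_0$ have $\sigma_0=1$, $\sigma_\ell=\frac{\kappa-2}{\kappa+2}$ and no other nonzero lag. It couples only the disjoint pairs of coordinates $\{t,t+\ell\}$, $0\le t\le2d-2$, and $\kappa(\Sigma_0)=\kappa/2$. The vectors $g_t=(e_t-e_{t+\ell})/\sqrt2$ are eigenvectors with eigenvalue $1/\lambda$, where $\lambda=(\kappa+2)/4$. If $P$ is the Euclidean projection onto their span, then $\Sigma_0^{-1/2}=\sqrt\lambda P+R_0$ with $\norm{R_0}\le1$.

Let $k=\lfloor\ell/(8d)\rfloor-1$, which is of order $p/d$. For $1\le i\le k$, let $I_i$ be the set of integers in $[4di,4di+2d)$. Let $H_i\in\cT$ have the entry $1/d$ at the lags $\ell-s$, $s\in I_i$, and zero at all others. The $H_i$ are mutually orthogonal, $\norm{H_i}_F^2\le32i$, and
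\[
H_ig_t=\frac1{\sqrt2\,d}\sum_{s\in I_i}(e_{t+\ell-s}-e_{t+s}).
\]
For fixed $t$ the coordinates that occur here are distinct, also for different $i$, and none of them belongs to a pair. Hence $PH(a)P=0$ and $\norm{H(a)P}_F\le2|a|$. It follows that
\begin{equation}\label{eq:pert}
\norm{\Sigma_0^{-1/2}H_i\Sigma_0^{-1/2}}_F^2\le C(i+\lambda),\qquad \norm{H(a)}_{\Sigma_0}\le\norm{H(a)}+4\sqrt\lambda\,|a| .
\end{equation}

Take $n=\max\{N,\lceil\rho\rceil\}$ and $\beta_i^2=c_1/(n(i+\lambda))$, with a small absolute constant $c_1$. Then (a) holds, and $\lambda|\beta|^2$ is of order $c_1\rho/n\le c_1$. For random signs and $\norm B_F=1$, the variable $\ip{H(a),B}$ is a Rademacher sum of variance at most $32c_1/n$. Theorem~\ref{th:testing} with $W=\Id$ and Hoeffding's inequality give $\norm{H(a)}^2\le Cc_1\log(p)/n\le Cc_1$ with probability at least $0.99$. Together with \eqref{eq:pert}, this proves (b).

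For (c), put
\[
g=d^{-1/2}\sum_{t=0}^{d-1}g_t,\qquad v_i=d^{-1/2}\sum_{t=d}^{2d-1}e_{4di+t},\qquad\Lambda(E)_i=-\sqrt2\,v_i^TEg .
\]
These vectors are supported on the first $m$ coordinates, and $v_i^TH(a)g=-a_i/\sqrt2$. The $v_i$ are orthonormal and fixed by $\Sigma_0$, and $g^T\Sigma_0g=1/\lambda$. So (c) holds with $D=\sqrt{2/\lambda}$, and Lemma~\ref{lem:assouad} gives $\eps^2\ge c\rho/n$. If $\eps_0$ is small, this excludes $n=\lceil\rho\rceil$. Hence $N\ge c\rho/\eps^2$.

\smallskip\noindent\emph{The third term.}
It suffices to prove $N\ge ck/\eps^2$ for integers $2\le k\le m/3$ with $k^{C_2k}\le\kappa/2$, where $C_2$ is an absolute constant. We first build an example of size $12k$ from a tight cluster of spectral lines, and then stretch it. Write $T(u,v)=v^*Tu$ for the form of a matrix $T$.

For $j=\pm1,\dots,\pm k$ let $\theta_j=j/(10k^2)$ and $z_j=e^{\im\theta_j}$. The polynomial $\Psi(z)=\prod_j(z-z_j)$ is real, with $\Psi(0)=1$ and $\Psi(1/z)=z^{-2k}\Psi(z)$. Let $T_1$ be the symmetric Toeplitz matrix of size $12k$ whose first row consists of the Taylor coefficients of $\psi(z)=z^{2k}/(2\Psi(z)^2)$. As formal series, $\Psi(z)\Psi(1/z)(\psi(z)+\psi(1/z))=1$. Therefore $T_1(\Psi g,\Psi g)=|g|^2$ for $\deg g<10k$, where $|\cdot|$ is the Euclidean norm of the coefficients.

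Write a polynomial of degree less than $12k$ as $u=u_0+\Psi g$ with $\deg u_0<2k$, and let $x=(u(z_j))_j$. The nodes are $c/k^2$-separated, and the first $12k$ Taylor coefficients of $\Psi$, $1/\Psi$ and $\psi$ are bounded by $C^k$. Using Lagrange interpolation for $u_0$, we get, with $\Gamma=k^{Ck}$ and $C$ large,
\[
|u_0|\le\Gamma|x|,\quad|\Psi g|\le\Gamma|g|,\quad|x|+|g|\le\Gamma|u|,\quad\norm{T_1}\le\Gamma,\quad|\Psi'(z_j)|\ge\Gamma^{-1}.
\]
Put $\eta=\Gamma^{-5}$ and define a real symmetric Toeplitz matrix $T$ by
\[
T(u,v)=\sum_ju(z_j)\overline{v(z_j)}+\eta^2T_1(u,v).
\]
Then $T(u,u)$ differs from $|x|^2+|\eta g|^2$ by at most $\eta^2\Gamma^3|x|^2+2\eta\Gamma^3|x||\eta g|$. In the coordinates $(x,\eta g)$, the form $T$ thus lies between $\frac12\Id$ and $\frac32\Id$. In particular $\kappa(T)\le k^{C_2k}$ for a suitable $C_2$.

Let $L=\lfloor m/(3k)\rfloor$, so that $3kL\le m$ and $12kL\ge p$. We define matrices of size $12kL$ and use their leading $p\times p$ blocks. Passing to these blocks increases neither the condition number nor the norms in (a) and (b). Write indices as $sL+l$ with $0\le l<L$. The matrix $\Sigma_0=T\otimes\Id_L$ is Toeplitz. For $1\le j\le k$, let $H_j$ be the symmetric Toeplitz matrix whose entry at lag $r$ is
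\[
-\frac{2\alpha_j}L\cdot\frac rL\sin\Big(\theta_j\frac rL\Big),\qquad\text{where }\alpha_j=\frac\eta{\sqrt k\,|\Psi'(z_j)|}.
\]
Its block for the residues $l,l'$ is the form
\[
(u,v)\mapsto\frac{\alpha_j}L\big(F'(\theta_j)-F'(-\theta_j)\big),\qquad F(\theta)=e^{\im\theta(l-l')/L}u(e^{\im\theta})\overline{v(e^{\im\theta})}.
\]
If $u=\Psi g$, then for $j$ of either sign
\begin{equation}\label{eq:cross}
F'(\theta_j)=\im z_j\Psi'(z_j)\,e^{\im\theta_j(l-l')/L}g(z_j)\overline{v(z_j)}.
\end{equation}
Consider this block in the coordinates $(x,\eta g)$. By \eqref{eq:cross}, its $(g,g)$ part vanishes, and each of its two mixed parts has $20k$ nonzero entries, of modulus $1/(L\sqrt k)$. These entries involve only $x_j$ and $x_{-j}$, so they do not overlap for different $j$. The $(x,x)$ part has Frobenius norm at most $Ck^3\eta\Gamma^3/L\le1/(kL)$. Summing over the $L^2$ blocks, we obtain
\[
\norm{\Sigma_0^{-1/2}H(a)\Sigma_0^{-1/2}}_F\le C|a| .
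\]
Thus (a) and (b) hold with $n=\max\{N,k\}$ and $\beta_j^2=c_1/n$.

For (c), let $u=\eta^{-1}k^{-1/2}\Psi\sum_{t<k}z^t$, and let $v_j$ be the Lagrange polynomial of degree less than $2k$ for the node $z_j$. Let $\mathbf u$ and $\mathbf v_j$ be their tensor products with $L^{-1/2}(1,\dots,1)$. These vectors are supported on the first $3kL\le m$ coordinates. By \eqref{eq:cross}, $H(a)(\mathbf u,\mathbf v_j)=\omega_ja_j$ for $1\le j\le k$, where
\[
|\omega_j|=\Big|\frac1{kL^2}\sum_{t<k}\sum_{l,l'}e^{\im\theta_j(t+(l-l')/L)}\Big|\ge\frac12,
\]
because all phases are at most $1/10$ in modulus. Put $\Lambda(E)_j=\re(E(\mathbf u,\mathbf v_j)/\omega_j)$. In the coordinates $(x,\eta g)$ the polynomials $u,v_1,\dots,v_k$ are orthonormal, so (c) holds with $D=C$. Lemma~\ref{lem:assouad} gives $\eps^2\ge ck/n$, and as before $N\ge ck/\eps^2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Adamczak}
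R.~Adamczak.
A note on the Hanson--Wright inequality for random vectors with dependencies.
{\em Electron. Commun. Probab.}, 20(72):1--13, 2015.

\bibitem{Anderson}
T.~W. Anderson.
Asymptotically efficient estimation of covariance matrices with linear structure.
{\em Ann. Stat.}, 1(1):135--141, 1973.

\bibitem{BCFMT}
A.~Baranov, I.~Chalendar, E.~Fricain, J.~Mashreghi, and D.~Timotin.
Bounded symbols and reproducing kernel thesis for truncated Toeplitz operators.
{\em J. Funct. Anal.}, 259(10):2673--2701, 2010.

\bibitem{CRZ}
T.~Cai, Z.~Ren, and H.~Zhou.
Optimal rates of convergence for estimating Toeplitz covariance matrices.
{\em Probab. Theory Relat. Fields}, 156(1-2):101--143, 2013.

\bibitem{ELMM}
Y.~C. Eldar, J.~Li, C.~Musco, and C.~Musco.
Sample efficient Toeplitz covariance estimation.
In {\em Proc. ACM-SIAM Symposium on Discrete Algorithms}, 2020. arXiv:1905.05643.

\bibitem{Gallagher}
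P.~X. Gallagher.
The large sieve.
{\em Mathematika}, 14:14--20, 1967.

\bibitem{GS}
U.~Grenander and G.~Szeg\H{o}.
{\em Toeplitz forms and their applications}.
University of California Press, 1958.

\bibitem{KR}
M.~Kabanava and H.~Rauhut.
Masked Toeplitz covariance estimation.
arXiv:1709.09377, 2017.

\bibitem{KLSU}
G.~Kamath, J.~Li, V.~Singhal, and J.~Ullman.
Privately learning high-dimensional distributions.
In {\em Proc. Conference on Learning Theory}, 2019.

\bibitem{KK}
K.~Klockmann and T.~Krivobokova.
Efficient nonparametric estimation of Toeplitz covariance matrices.
arXiv:2303.10018, 2023.

\bibitem{KL}
V.~Koltchinskii and K.~Lounici.
Concentration inequalities and moment bounds for sample covariance operators.
{\em Bernoulli}, 23(1):110--133, 2017.

\bibitem{LSL}
H.~Li, P.~Stoica, and J.~Li.
Computationally efficient maximum likelihood estimation of structured covariance matrices.
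{\em IEEE Trans. Signal Process.}, 47(5):1314--1323, 1999.

\bibitem{LM}
G.~Lugosi and S.~Mendelson.
Mean estimation and regression under heavy-tailed distributions: a survey.
{\em Found. Comput. Math.}, 19(5):1145--1190, 2019.

\bibitem{PLV}
G.-T. Pham, P.~Loubaton, and P.~Vallet.
Performance analysis of spatial smoothing schemes in the context of large arrays.
arXiv:1503.08196, 2015.

\bibitem{RMB}
I.~S. Reed, J.~D. Mallett, and L.~E. Brennan.
Rapid convergence rate in adaptive arrays.
{\em IEEE Trans. Aerosp. Electron. Syst.}, 10(6):853--863, 1974.

\bibitem{Sarason}
D.~Sarason.
Algebraic properties of truncated Toeplitz operators.
{\em Oper. Matrices}, 1(4):491--526, 2007.

\bibitem{SWK}
T.-J. Shan, M.~Wax, and T.~Kailath.
On spatial smoothing for direction-of-arrival estimation of coherent signals.
{\em IEEE Trans. Acoust. Speech Signal Process.}, 33(4):806--811, 1985.

\bibitem{TY}
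P.~Tian and J.~Yao.
Ratio-consistent estimation for long range dependent Toeplitz covariance with application to matrix data whitening.
arXiv:2006.02070, 2020.

\bibitem{Tsybakov}
A.~B. Tsybakov.
{\em Introduction to nonparametric estimation}.
Springer, 2009.

\bibitem{ZUR}
P.~Zwiernik, C.~Uhler, and D.~Richards.
Maximum likelihood estimation for linear Gaussian covariance models.
{\em J. R. Stat. Soc. Ser. B}, 79(4):1269--1292, 2017.

\end{thebibliography}

\end{document}
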